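\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\title{An elementary proof of the Tracy-Widom limit\\ for the width of non-intersecting Brownian bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baik and Liu that the width of $n$ non-intersecting Brownian bridges has GUE Tracy-Widom fluctuations.
The reflection principle expresses the law of the width through an $n\times n$ matrix of Taylor coefficients of elementary functions.
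The limit of its determinant follows from dominated convergence once the indices are sorted by parity.
Neither orthogonal polynomials nor Riemann-Hilbert problems are needed, and no asymptotic result is quoted.
\end{abstract}

\section{Introduction}\label{sec:int}

We give a new proof of the main limit theorem of Baik and Liu \cite[Theorem 1.2]{BL}, stated below as Theorem~\ref{thm:main}.
The argument has two steps.
We first write the distribution of the width of non-intersecting Brownian bridges in terms of an explicit finite matrix.
We then compute the limit of its determinant, which comes down to estimating one integral over a circle.

\subsection{Width of non-intersecting Brownian bridges}

Let $n\ge 2$ and $D:=\{y\in\R^n: y_0<y_1<\cdots<y_{n-1}\}$.
For $\alpha,\beta\in D$, take $n$ independent standard Brownian bridges on $[0,1]$, the $j$th going from $\alpha_j$ to $\beta_j$, and condition them to stay in $D$.
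As usual, the non-intersecting Brownian bridges $X_0,\cdots,X_{n-1}$ from $0$ to $0$ are defined as the weak limit of this process in $C([0,1],\R^n)$ as $\alpha,\beta\to 0$.
Their \emph{width} is
\begin{equation}
	W_n:=\sup_{0\le t\le 1}\big(X_{n-1}(t)-X_0(t)\big).
\end{equation}

For $M>0$, $h\in\Z$ and integers $j,k\ge 0$, define the Taylor coefficient
\begin{equation}\label{eq:A}
	A_h(j,k):=\oint (z-2h)^k\, e^{\frac12 M^2h(z-h)}\,\frac{dz}{2\pi i z^{j+1}},
\end{equation}
where the contour is any positively oriented circle centered at $0$. For $|s|=1$, set
\begin{equation}\label{eq:P}
	P_n(M,s):=\det\bigg[\sum_{h\in\Z}s^hA_h(j,k)\bigg]_{j,k=0}^{n-1}.
\end{equation}

\begin{prop}\label{prop:formula}
For every $M>0$,
\begin{equation}\label{eq:formula}
	\Prob(W_n\le M)=\oint_{|s|=1}P_n(M,s)\,\frac{ds}{2\pi i s}.
\end{equation}
\end{prop}

Note that $A_0(j,k)=\delta_{jk}$. Thus \eqref{eq:P} already has the form $\det(1+K)$, and there is no normalizing determinant to divide by.

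We write the Airy function as
\begin{equation}\label{eq:Airy}
	\Ai(t)=\frac1{2\pi}\int_{\R}e^{\zeta^3/3-t\zeta}\,dy,\qquad \zeta=1+iy,
\end{equation}
and we let $\B_x$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+u+v)$.
Its square is the Airy kernel operator on $L^2(x,\infty)$, translated to $(0,\infty)$. Hence the GUE Tracy-Widom distribution function \cite{TW94} is
\begin{equation}\label{eq:F}
	F(x)=\det(1-\B_x^2).
\end{equation}

\begin{thm}[Baik and Liu \cite{BL}]\label{thm:main}
For every $x\in\R$,
\begin{equation}
	\lim_{n\to\infty}\Prob\Big((W_n-2\sqrt n)\,2^{2/3}n^{1/6}\le x\Big)=F(x).
\end{equation}
\end{thm}

The reason for this limit can be read from \eqref{eq:P}.
The terms with $|h|\ge 2$ are exponentially small.
The terms $h=1$ and $h=-1$ are the same discretization of $\B_x$, one with alternating signs on the columns and the other with alternating signs on the rows.
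When even and odd indices are separated, these signs become a $2\times 2$ matrix with eigenvalues $1$ and $-1$, whatever the value of $s$.
The limit is therefore $\det(1+\B_x)\det(1-\B_x)=F(x)$.

\subsection{Relation to earlier work}

We start from the same point as \cite{BL}: the reflection formula in a chamber \cite{KM,GZ,HW}, an auxiliary integration that removes the constraint in this formula, and the limit $\alpha,\beta\to0$.
From there, Baik and Liu use Poisson summation to obtain a discrete Hankel determinant, and a general identity to turn it into a Fredholm determinant of a Christoffel-Darboux kernel on two complex contours.
They then need a sharpened Riemann-Hilbert error estimate for Hermite polynomials, a steepest-descent analysis of the kernel, convergence in trace norm, and a formula for $F$ from the work of Tracy and Widom on ASEP.
The observation here is that all of these steps can be skipped if one takes the Taylor coefficients of the reflection formula itself, after removing Gaussian factors from the rows and columns.

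\begin{rmk}
The same discrete Hankel determinants are reunion probabilities of Brownian motions on a circle and partition functions of Yang-Mills theory on the sphere \cite{FMS}.
Their critical regime was analyzed by Liechty \cite{Liechty} and by Liechty and Wang \cite{LW} with Riemann-Hilbert problems for discrete orthogonal polynomials.
In the Yang-Mills language, the sum over $h$ is the instanton expansion.
Gross and Matytsin \cite{GM} computed its first correction term. Up to a change of variable and a constant, the function $\Phi$ in \eqref{eq:B} below is the integrand of their equation (2.30).
\end{rmk}

\begin{rmk}
The closest precedent for our method concerns the maximal height of the top path, for which there is a single wall.
Nguyen and Remenik \cite{NR} expressed its law as the determinant of the identity minus a reflection compressed to the first $n$ Hermite functions. They also pointed out that scaling leads to $\det(1-\B_x)$, which is the GOE Tracy-Widom distribution by \cite{FS}.
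The matrix $B_n$ in \eqref{eq:B} is a form of their compressed reflection.
The factorization of \eqref{eq:F} is well known (see \cite{FS}), as is the passage from a discrete to a continuous Fredholm series by Hadamard's inequality (see \cite{Johansson}).
For a fixed number of paths, the height and the width were studied by Feierl \cite{Feierl}.
\end{rmk}

The paper \cite{BL} also contains the general determinant identity mentioned above, analogues of Theorem~\ref{thm:main} for random walks, and an independently proved identity for Airy processes. We neither use nor reprove these.

\subsubsection*{Organization of paper}

Section~\ref{sec:formula} derives Proposition~\ref{prop:formula}, including the reflection formula. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Determinant formula}\label{sec:formula}

Let $p(y):=\frac1{\sqrt{2\pi}}e^{-y^2/2}$ and $D_M:=\{y\in D: y_{n-1}<y_0+M\}$.
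Let $q_M(\alpha,\beta)$ and $q(\alpha,\beta)$ be the transition densities at time $1$ of Brownian motion in $\R^n$ killed on leaving $D_M$ and $D$, respectively.
Then $q_M(\alpha,\beta)/q(\alpha,\beta)$ is the probability that the non-intersecting bridges from $\alpha$ to $\beta$ have width less than $M$.
The next lemma is the classical reflection principle \cite{KM,GZ,HW}; it is also Lemma 3.1 of \cite{BL}. We give the standard proof by the method of images.

\begin{lm}\label{lm:reflection}
For $\alpha,\beta\in D_M$, we have $q(\alpha,\beta)=\det[p(\alpha_j-\beta_k)]_{j,k=0}^{n-1}$ and
\begin{equation}\label{eq:reflection}
	q_M(\alpha,\beta)=\sum_{\substack{h\in\Z^n\\ h_0+\cdots+h_{n-1}=0}}\det\big[p(\alpha_j-\beta_k-h_kM)\big]_{j,k=0}^{n-1}.
\end{equation}
\end{lm}

\begin{proof}
Let $G$ be the group of maps $g$ of $\R^n$ that first add $Mh$, where $h\in\Z^n$ has sum zero, and then permute the coordinates.
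Let $\sgn g$ be the sign of the permutation.
The reflections in the walls of $D_M$ belong to $G$ and have sign $-1$: they exchange $y_j$ and $y_{j+1}$, or replace $(y_0,y_{n-1})$ by $(y_{n-1}-M,y_0+M)$.

The sets $gD_M$, $g\in G$, are disjoint.
Indeed, if both $y$ and $gy$ lie in $D_M$, then $|h_j-h_k|M<2M$ for all $j,k$.
Since $h$ has sum zero, this forces $h=0$. The permutation is then trivial because $y$ and $gy$ are both increasing.

Let $\varphi$ be bounded, measurable and zero outside $D_M$, and set $\psi:=\sum_{g\in G}(\sgn g)\,\varphi\circ g^{-1}$.
Then $\psi$ is bounded, equals $\varphi$ on $D_M$, and is odd under the reflection in each wall.
Let $Y$ be a Brownian motion started at $\alpha$, and let $T$ be its exit time from $D_M$.
A Brownian motion started on a wall is invariant in law under the reflection in that wall, so the strong Markov property gives $\E[\psi(Y(1));T\le1]=0$. Hence
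\begin{equation*}
	\E[\varphi(Y(1));T>1]=\E[\psi(Y(1))]
	=\int_{D_M}\varphi(\beta)\sum_{g\in G}(\sgn g)\prod_{j=0}^{n-1}p\big(\alpha_j-(g\beta)_j\big)\,d\beta.
\end{equation*}
The sum over $G$ is the right-hand side of \eqref{eq:reflection}. Since $\varphi$ is arbitrary and both sides of \eqref{eq:reflection} are continuous in $\beta$, the formula follows.
The same argument with $D$ and the group of permutations gives the formula for $q$.
\end{proof}

We also recall that if $f(z,w)=\sum_{j,k\ge0}f_{jk}z^jw^k$ is entire, then
\begin{equation}\label{eq:confluent}
	\frac{\det[f(z_j,w_k)]_{j,k=0}^{n-1}}{\prod_{j<k}(z_k-z_j)(w_k-w_j)}\longrightarrow\det[f_{jk}]_{j,k=0}^{n-1}
	\qquad\text{as all $z_j,w_k\to0$.}
\end{equation}
To see this, take divided differences in the rows and columns. The left-hand side becomes the determinant with $(j,k)$ entry
\begin{equation*}
	\frac1{(2\pi i)^2}\oint_{|z|=1}\oint_{|w|=1}\frac{f(z,w)\,dw\,dz}{\prod_{l\le j}(z-z_l)\prod_{l\le k}(w-w_l)},
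\end{equation*}
and this entry tends to $f_{jk}$. The convergence is uniform over any family of $f$ that is uniformly bounded on $|z|=|w|=1$.

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Set $p_s(y):=\sum_{h\in\Z}s^hp(y-hM)$.
By linearity in the columns, \eqref{eq:reflection} is the coefficient of $s^0$ in $\det[p_s(\alpha_j-\beta_k)]$. Thus
\begin{equation}\label{eq:ratio}
	\frac{q_M(\alpha,\beta)}{q(\alpha,\beta)}=\oint_{|s|=1}\frac{\det[p_s(\alpha_j-\beta_k)]}{\det[p(\alpha_j-\beta_k)]}\,\frac{ds}{2\pi is}.
\end{equation}
Write $\alpha_j=Mz_j/2$ and $\beta_k=2w_k/M$. Expanding the square gives
\begin{equation*}
	p(\alpha_j-\beta_k-hM)=\frac{e^{-\alpha_j^2/2}\,e^{-\beta_k^2/2}}{\sqrt{2\pi}}\;e^{w_k(z_j-2h)+\frac12M^2h(z_j-h)}.
\end{equation*}
The prefactors come out of the rows and columns and cancel in \eqref{eq:ratio}. The ratio of determinants there is therefore
\begin{equation*}
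	\frac{\det[f_s(z_j,w_k)]}{\det[e^{z_jw_k}]},\qquad
	f_s(z,w):=\sum_{h\in\Z}s^he^{w(z-2h)+\frac12M^2h(z-h)}.
\end{equation*}
The coefficient of $z^jw^k$ is $\frac1{k!}\sum_hs^hA_h(j,k)$ in $f_s$, and it is $\frac1{k!}\delta_{jk}$ in $e^{zw}$.
By \eqref{eq:confluent}, the ratio tends to $P_n(M,s)$ as $\alpha,\beta\to0$, uniformly in $|s|=1$.

The width is a continuous function of the paths, so this proves \eqref{eq:formula} whenever $M$ is not an atom of $W_n$.
Such $M$ are dense, the left-hand side of \eqref{eq:formula} is right-continuous, and the right-hand side is continuous. Hence \eqref{eq:formula} holds for all $M>0$.
\end{proof}

\begin{rmk}
For $n=2$, formula \eqref{eq:formula} reads $\Prob(W_2\le M)=\sum_{h\in\Z}(1-2h^2M^2)e^{-h^2M^2}$. As expected, this is the law of $\sqrt2$ times the maximum of a Brownian excursion.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

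Fix $x\in\R$ and set
\begin{equation}\label{eq:scaling}
	M:=2\sqrt n+2^{-2/3}n^{-1/6}x,\qquad \epsilon:=(2n)^{-1/3},
	\qquad\text{so that}\qquad \frac{M^2}2=\frac1{\epsilon^3}+\frac x\epsilon+\frac{x^2\epsilon}4.
\end{equation}
By Proposition~\ref{prop:formula}, it suffices to show that
\begin{equation}\label{eq:goal}
	P_n(M,s)\to F(x)\qquad\text{uniformly in $|s|=1$.}
\end{equation}
Throughout, $n$ is large, and $C$ denotes constants that depend only on $x$.

\subsection{Asymptotics of the entries}

First let $|h|\ge2$ and use the unit circle in \eqref{eq:A}.
On this circle, $|z-2h|\le 2|h|+1\le e^{|h|}$ and $\re\, h(z-h)\le|h|-h^2\le-|h|$.
Since $M^2\ge3n$, we obtain
\begin{equation}\label{eq:tail}
	\sum_{|h|\ge2}|A_h(j,k)|\le\sum_{|h|\ge2}e^{n|h|-\frac32n|h|}\le6e^{-n},\qquad 0\le j,k\le n-1.
\end{equation}

For $h=\pm1$, we count the indices from the far corner of the matrix. For $1\le a,b\le n$, set
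\begin{equation}\label{eq:B}
	B_n(a,b):=\oint\Phi(z)\,\frac{z^a}{(2-z)^b}\,\frac{dz}{2\pi iz},
	\qquad\Phi(z):=\Big(\frac{2-z}z\Big)^ne^{\frac12M^2(z-1)}.
\end{equation}
From \eqref{eq:A}, with the substitution $z\mapsto-z$ when $h=-1$,
\begin{equation}\label{eq:signs}
\begin{split}
	A_1(n-a,n-b)&=(-1)^{n-b}B_n(a,b),\\
	A_{-1}(n-a,n-b)&=(-1)^{n-a}B_n(a,b).
\end{split}
\end{equation}

\begin{lm}\label{lm:B}
We have $|B_n(a,b)|\le C\epsilon\,e^{-\epsilon(a+b)/2}$ for all $1\le a,b\le n$.
Moreover, if $\epsilon a\to u$ and $\epsilon b\to v$ as $n\to\infty$, then $\epsilon^{-1}B_n(a,b)\to\Ai(x+u+v)$.
\end{lm}

\begin{proof}
We use the circle of radius $\rho:=1-\epsilon$ in \eqref{eq:B}, so that
\begin{equation}\label{eq:circle}
	\epsilon^{-1}B_n(a,b)=\frac1{2\pi}\int_{-\pi/\epsilon}^{\pi/\epsilon}\Phi(z)\,\frac{z^a}{(2-z)^b}\,dy,
	\qquad z=\rho e^{-i\epsilon y}.
\end{equation}
Write $z=1-\epsilon\zeta_n$. For fixed $y$, we have $\zeta_n\to\zeta:=1+iy$, and \eqref{eq:scaling} gives
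\begin{equation}\label{eq:pointwise}
	\Phi(z)=\exp\Big(\frac1{2\epsilon^3}\log\frac{1+\epsilon\zeta_n}{1-\epsilon\zeta_n}-\frac{M^2}2\epsilon\zeta_n\Big)
	=\exp\Big(\frac{\zeta_n^3}3-x\zeta_n+O(\epsilon^2)\Big).
\end{equation}
If $\epsilon a\to u$ and $\epsilon b\to v$, then $z^a(2-z)^{-b}=(1-\epsilon\zeta_n)^a(1+\epsilon\zeta_n)^{-b}\to e^{-(u+v)\zeta}$.
Hence the integrand of \eqref{eq:circle} converges pointwise to the integrand of \eqref{eq:Airy} with $t=x+u+v$.

To dominate it, set $\delta:=\rho-\re z=\rho(1-\cos\epsilon y)$. On the whole range of integration, $\delta\ge2\rho\epsilon^2y^2/\pi^2$.
Since $|2-z|^2=(1+\epsilon)^2+4\delta$, the inequality $1+t\le e^t$ gives
\begin{equation*}
	1+\epsilon\le|2-z|\le(1+\epsilon)\,e^{2\delta/(1+\epsilon)^2}.
\end{equation*}
The lower bound implies $|z^a(2-z)^{-b}|\le(1-\epsilon)^a(1+\epsilon)^{-b}\le e^{-\epsilon(a+b)/2}$.
The upper bound implies
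\begin{equation*}
	|\Phi(z)|\le\Phi(\rho)\,e^{-\kappa\delta},\qquad
	\kappa:=\frac{M^2}2-\frac{2n}{(1+\epsilon)^2}=\frac{2+O(\epsilon)}{\epsilon^2}.
\end{equation*}
Now $\Phi(\rho)$ is bounded, by \eqref{eq:pointwise} at $y=0$. Also $\kappa\delta\ge y^2/3$ for large $n$, since $4/\pi^2>1/3$.
The integrand of \eqref{eq:circle} is thus at most $Ce^{-y^2/3}e^{-\epsilon(a+b)/2}$ in modulus.
Integrating gives the bound, and dominated convergence gives the limit.
\end{proof}

\subsection{Limit of the determinant}

Write $s=(-1)^ne^{i\theta}$. Reversing the order of the rows and of the columns in \eqref{eq:P}, and using \eqref{eq:tail} and \eqref{eq:signs}, we find that $P_n(M,s)=\det[\delta_{ab}+K_n(a,b)]_{a,b=1}^n$, where
\begin{equation}\label{eq:K}
	K_n(a,b)=\big((-1)^be^{i\theta}+(-1)^ae^{-i\theta}\big)B_n(a,b)+O(e^{-n}).
\end{equation}
Since $\epsilon(a+b)/2\le\epsilon n=o(n)$, the error term is $o(1)\cdot\epsilon\,e^{-\epsilon(a+b)/2}$, uniformly in $a$, $b$ and $\theta$.

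The factor in front of $B_n(a,b)$ depends only on the parities of $a$ and $b$, so we place the odd and the even indices on two separate half-lines.
Let $\Omega:=\{1,2\}\times(0,\infty)$, with Lebesgue measure on each half-line. For $\xi=(\sigma,u)\in\Omega$, set
\begin{equation*}
	a(\xi):=2\Big\lfloor\frac u{2\epsilon}\Big\rfloor+\sigma.
\end{equation*}
Then $a(\xi)$ has the parity of $\sigma$, we have $|\epsilon a(\xi)-u|\le2\epsilon$, and each positive integer is taken on a set of measure $2\epsilon$.
Define $L_n(\xi,\eta):=(2\epsilon)^{-1}K_n(a(\xi),a(\eta))$ if both indices are at most $n$, and $L_n(\xi,\eta):=0$ otherwise.
The expansion of $\det(1+K_n)$ in principal minors then reads
\begin{equation}\label{eq:series}
	P_n(M,s)=\sum_{m=0}^\infty\frac1{m!}\int_{\Omega^m}\det[L_n(\xi_j,\xi_k)]_{j,k=1}^m\,d\xi_1\cdots d\xi_m.
\end{equation}

Let $\xi=(\sigma,u)$ and $\eta=(\tau,v)$. By \eqref{eq:K} and Lemma~\ref{lm:B},
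\begin{equation*}
	|L_n(\xi,\eta)|\le Ce^{-(u+v)/2}\qquad\text{and}\qquad L_n(\xi,\eta)\to S_{\sigma\tau}\Ai(x+u+v),
\end{equation*}
where the convergence is pointwise in $\xi,\eta$ and uniform in $\theta$, and
\begin{equation*}
	S:=\bigg[\frac{(-1)^\tau e^{i\theta}+(-1)^\sigma e^{-i\theta}}2\bigg]_{\sigma,\tau=1}^2
	=\begin{pmatrix}-\cos\theta&i\sin\theta\\-i\sin\theta&\cos\theta\end{pmatrix}.
\end{equation*}
By Hadamard's inequality, the $m$th integrand in \eqref{eq:series} is at most $C^mm^{m/2}e^{-(u_1+\cdots+u_m)}$ in modulus, and $\sum_m(2C)^mm^{m/2}/m!$ is finite.
By dominated convergence, \eqref{eq:series} tends to the Fredholm series of the kernel of $S\otimes\B_x$, uniformly in $\theta$.

The operator $\B_x$ is trace class. Indeed, \eqref{eq:Airy} writes it as an integral of the rank one operators with kernels $e^{-\zeta u}e^{-\zeta v}$, each of trace norm $1/2$, against an integrable function of $y$.
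For trace class operators with continuous kernels, the Fredholm series equals the operator determinant, which is multiplicative and invariant under unitary conjugation (see \cite[Chapter 3]{Simon}).

Finally, $S$ is Hermitian with trace $0$ and determinant $-1$, so its eigenvalues are $1$ and $-1$ for every $\theta$.
Hence $S\otimes\B_x$ is unitarily equivalent to $\B_x\oplus(-\B_x)$, and
\begin{equation*}
	\det(1+S\otimes\B_x)=\det(1+\B_x)\det(1-\B_x)=\det(1-\B_x^2)=F(x).
\end{equation*}
We have established \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\begin{rmk}
The proof also recovers the limit of discrete Hankel determinants obtained in \cite{BL}.
Let $s=e^{2\pi it}$ and $\Lambda:=\frac{2\pi}M(\Z+t)$.
We have $p(r)=\frac1{2\pi}\int_\R e^{iry-y^2/2}dy$, and Poisson summation gives $p_s(r)=\frac1M\sum_{y\in\Lambda}e^{iry-y^2/2}$.
Applying \eqref{eq:confluent} directly to the two determinants in \eqref{eq:ratio}, we find
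\begin{equation*}
	P_n(M,s)=\frac{\det\big[\frac{2\pi}M\sum_{y\in\Lambda}y^{j+k}e^{-y^2/2}\big]_{j,k=0}^{n-1}}
	{\det\big[\int_\R y^{j+k}e^{-y^2/2}dy\big]_{j,k=0}^{n-1}}.
\end{equation*}
By \eqref{eq:goal}, this ratio tends to $F(x)$ under the scaling \eqref{eq:scaling}, uniformly in the shift $t$ of the lattice.
\end{rmk}

\end{document}
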